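\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fse}{\mathfrak s_0}
\newcommand{\fso}{\mathfrak s_1}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Dz}{\partial_z}
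\newcommand{\Dt}{\partial_\theta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fdim}{finite-di\-men\-sion\-al}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\Remark}{\medskip\noindent{\em Remark.} }
\newcommand{\QED}{\quad Q.E.D.\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\renewcommand{\arraystretch}{1.3}

\title{\Large\bf A Short Proof of the Classification of\\
Quasi-Exactly Solvable Lie Superalgebras\\ of Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez classified the \fdim{} Lie
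superalgebras of first-order $2\times2$ matrix differential operators on the
complex line, the quasi-exactly solvable ones among them, and their \fdim{}
modules of functions. We give a short and complete proof of this
classification. It rests on a normal form for translation invariant spaces of
pairs of functions and on the formula for the square of an odd operator. The
proof also supplies a few cases missing from the original tables.
\end{abstract}

\section{Introduction}

A spectral problem is called quasi-exactly solvable (QES) when a finite part of
its spectrum can be found by linear algebra. The usual source of such problems
is a \fdim{} Lie algebra of first-order differential operators which preserves
a nonzero \fdim{} space of functions, since every polynomial in the generators
preserves that space too, \cite{Tu88}, \cite{ST89}. Such an algebra is itself
called QES. The scalar algebras on the line were found in \cite{Mi68},
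\cite{KO90}, starting from Lie's list of algebras of vector fields,
\cite{Li80}, and the QES algebras in two complex variables in \cite{GKO91}. For
two-component wave functions one works instead with Lie superalgebras of matrix
operators, \cite{ST89}, \cite{BK94}.

The classification of these superalgebras is due to Finkel,
Gonz\'alez-L\'opez and Rodr\'\i guez, \cite{FGR97}. It has three parts: the
even algebras (their Theorem~4.2), the odd subspaces which can be attached to
them (Tables~1--4), and the QES superalgebras with their modules
(Tables~5--9). The first part is derived from an explicit basis of the so-called
translation bimodules. The tables record a case-by-case calculation, of which
only samples are shown. We know of no other proof. The recent work \cite{LS26}
on superalgebras of vector fields concerns the different problem of maximal
graded subalgebras.

Our aim is to prove all three parts in full, as Theorems~\ref{thm.even},
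\ref{thm.odd} and~\ref{thm.qes}. Three observations make this short. First, a
translation bimodule is the solution space of a triangular system of two
equations with constant coefficients. This one fact describes the even
algebras, the large families of odd subspaces, and the modules of the even
algebras. Secondly, the leading coefficient of the square of an odd operator is
a product of two of its coefficients. If this product is not always zero, its
degree is at most two, and very few possibilities remain. Thirdly, when
$\fsl_2$ is present, an odd subspace or a module is determined by its constant
elements, which lie in a space of dimension three or two.

The Grassmann notation and the plan of normalizing the even part first come
from \cite{FGR97}, as do the first step of Lemma~\ref{lem.m} and the first row
of Table~\ref{tab.mod}. Squares of odd operators appear there in a worked
example. Triangular systems are standard in linear systems theory,
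\cite{PW98}. Lemma~\ref{lem.D} is an elementary variant of Shander's
rectification of odd vector fields, \cite{Sh80}, and kernels of polynomials in
the resulting operator are studied in \cite{LSV16}. For the use of highest
weights in classification problems of Lie's type, see \cite{ABS26}. None of
these results is assumed below. Apart from linear algebra and elementary
differential equations, we use only the \fdim{} representation theory of
$\fsl_2$.

Section~2 describes invariant spaces of functions, and Section~3 sets up the
superalgebra of operators in which we work. The even algebras are classified in
Section~4 and the odd subspaces in Section~5. Section~6 treats the QES
condition and the modules, and ends with the points where our lists differ from
those of \cite{FGR97}.

\section{Invariant spaces and Lie algebras on the line}

The classification is local. We write $\cO$ for the holomorphic functions of
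$z$ on a disc, which may be replaced by a smaller one at any time, and
$\NN=\{0,1,2,\dots\}$. Let $\cP_n$ be the space of polynomials of degree
{\em less than} $n$, with $\cP_n=0$ unless $n$ is a positive integer. For a
monic polynomial $p(t)$ we put
$$
\cK(p)=\ker p(\Dz)=\lan z^ie^{\mu z}\mid 0\le i<\ord_\mu p\ran\,,
$$
where $\ord_\mu p$ is the multiplicity of $\mu$ as a root of $p$.

\begin{lemma}\label{lem.ker}
If the eigenspaces of a complex linear operator $A$ have dimension at most one,
its \fdim{} invariant subspaces are the spaces $\ker p(A)$, with $p$ monic.
\end{lemma}
\Proof Factoring $p$ shows that $\dim\ker p(A)\le\deg p$. If $U$ is invariant
and $p$ is the characteristic polynomial of $A|_U$, then $U\subset\ker p(A)$
and $\dim U=\deg p$.\QED

Thus the \fdim{} $\Dz$-invariant subspaces of $\cO$ are the $\cK(p)$. Suppose
next that a \fdim{} subspace of $\cO^n$ is invariant under $\Dz$ and $z\Dz+K$,
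with $K$ a constant diagonal matrix. The first operator lowers the eigenvalues
of the second by one, so it is nilpotent. Hence the subspace consists of
polynomials, and is spanned by eigenvectors of $z\Dz+K$, which we call
{\em weight vectors}. For $n=1$ it is one of the $\cP_a$.

A subspace of $\cO^2$ is {\em split} if it contains $(u,0)$ whenever it
contains $(u,v)$.

\begin{prop}\label{prop.W}
Let $W\subset\cO^2$ be \fdim{}.
\begin{enumerate}
\item $W$ is $\Dz$-invariant if and only if it equals
$$
W(p,q,r)=\{(u,v)\mid p(\Dz)u=0,\ \ q(\Dz)v=r(\Dz)u\}
$$
for polynomials $p,q,r$, with $p,q$ monic and $\deg r<\deg p$. This space is
split if and only if $r=0$.
\item $W$ is invariant under $\Dz$ and $z\Dz+\diag(\ka_1,\ka_2)$ if and only if
$W=W(t^a,t^b,c\,t^{b+\ka})$. Here $a,b\in\NN$, $\ka=\ka_2-\ka_1$, and the
constant $c$ is zero unless $b+\ka\in\{0,\dots,a-1\}$.
\end{enumerate}
\end{prop}
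\Proof Let $W$ be $\Dz$-invariant. Its first components form a space $\cK(p)$,
and the $v$ with $(0,v)\in W$ form a space $\cK(q)$. The rule
$u\mapsto q(\Dz)v$, for $(u,v)\in W$, defines a linear map on $\cK(p)$
commuting with $\Dz$, whose values therefore lie in $\cK(p)$. Since $\Dz$ is
cyclic on $\cK(p)$, this map is $r(\Dz)$ for some $r$ with $\deg r<\deg p$. So
$W\subset W(p,q,r)$, and both spaces have dimension $\deg p+\deg q$. The rest
of i) is clear.

In ii), nilpotency of $\Dz$ gives $p=t^a$ and $q=t^b$. If $(\tilde u,\tilde v)$
is the image of $(u,v)\in W(t^a,t^b,r)$ under $z\Dz+\diag(\ka_1,\ka_2)$, then
$\tilde u\in\cP_a$ and
$$
\Dz^b\tilde v-r(\Dz)\tilde u=\big((b+\ka)r-tr'\big)(\Dz)\,u\,.
$$
Invariance thus means $tr'=(b+\ka)r$.\QED

We denote by $\cW_0(\ka)$ the family of all \fdim{} subspaces of $\cO^2$, and
by $\cW_1(\ka)$ and $\cW_2(\ka)$ the families in i) and ii). Only the last
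depends on $\ka$. Their scalar counterparts are the family $\cU_0$ of all
\fdim{} subspaces of $\cO$, and $\cU_1=\{\cK(p)\}$, $\cU_2=\{\cP_a\}$.

For completeness we include a proof of Lie's classical result, \cite{Li80}.

\begin{lemma}\label{lem.Lie}
A Lie algebra of vector fields on the line of finite dimension $k$ has $k\le3$,
and equals $\cP_k\Dz$ in a suitable local coordinate.
\end{lemma}
\Proof For $k=1$, rectify a generator. Let $k\ge2$. At a point where the
Wronskian of a basis is nonzero, there is a basis $Y_0,\dots,Y_{k-1}$ with
$Y_j$ vanishing to order exactly $j$. The bracket $[Y_{k-2},Y_{k-1}]$ vanishes
to order exactly $2k-4$. Hence $k\le3$, and these two fields span a nonabelian
subalgebra. It has a basis with $[Y,Z]=Y$, and we can choose a coordinate in
which $Y=\Dz$ and $Z=z\Dz$. The coefficients of all the fields then form a
space invariant under $\Dz$ and $z\Dz$, which must be $\cP_k$.\QED

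\section{Lie superalgebras of matrix differential operators}

Diagonal $2\times2$ matrix differential operators are called even, and
antidiagonal ones odd. Two Lie superalgebras of such operators are
{\em equivalent} if they are related by a local change of variable and
conjugation by an invertible diagonal or antidiagonal matrix of functions.

We identify the column $(v,u)^t$ with $u+v\theta$, where $\theta^2=0$, and put
$N=\theta\Dt$. Let $\fd=\fd_0\oplus\fd_1$ consist of the even and odd operators
\begin{equation}\label{TQ}
T=f\Dz+gN+h\,,\qquad Q=\theta(\phi\Dz+\om)+\chi\Dt\,,
\end{equation}
with coefficients in $\cO$. The letters $\phi,\chi,\om$ will always denote the
coefficients of $Q$. Direct calculation gives
\begin{align}
Q(u+v\theta)&=\chi v+(\phi u'+\om u)\theta\,,\label{act}\\
[T,Q]&=\theta\big((f\phi'-f'\phi+g\phi)\Dz+f\om'+g\om-h'\phi\big)
       +(f\chi'-g\chi)\Dt\,,\label{br}\\
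Q^2&=\phi\chi\,\Dz+\phi\chi'N+\chi\om\,.\label{sq}
\end{align}
By polarization, a Lie algebra $\fse\subset\fd_0$ and a subspace
$\fso\subset\fd_1$ form a Lie superalgebra if and only if
$[\fse,\fso]\subset\fso$ and $Q^2\in\fse$ for every $Q\in\fso$.

\begin{lemma}
A Lie superalgebra of matrix operators of order at most one with nonzero odd
part is equivalent to a subalgebra of $\fd$.
\end{lemma}
\Proof An odd element with entries $b,c$ has square $\diag(bc,cb)$, so $b$ and
$c$ are not both of order one. A vector space is not the union of two proper
subspaces. After exchanging the two components if necessary, we may therefore
assume that the lower entry $c$ is always a function. Bracketing with an even
element $\diag(a,d)$ replaces $b,c$ by $ab-bd$, $dc-ca$. If $\Dz$ had different
coefficients in $a$ and $d$, this would raise the order of each nonzero entry,
and two brackets would produce an order of at least two.\QED

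As in \cite{FGR97}, we classify the \fdim{} subalgebras of $\fd$. Purely even
matrix algebras not contained in $\fd_0$ are treated neither there nor here,
and the normal forms are not claimed to be pairwise inequivalent.

Let $\fa=\cO N\oplus\cO$, an abelian ideal of $\fd_0$. Conjugation by $e^B$,
with $B\in\fa$, is called a {\em gauge transformation}. It fixes $\fa$ and
sends $f\Dz$ to $f\Dz-fB'$. For $B=bN$ it multiplies $\phi,\om$ by $e^b$ and
$\chi$ by $e^{-b}$. If $b$ is constant we speak of {\em rescaling} $\theta$.

\begin{lemma}\label{lem.D}
An odd operator with $\phi\chi\ne0$ is equivalent to $D=\theta\Dz+\Dt$, whose
square is $\Dz$.
\end{lemma}
\Proof Make $\chi=1$ by a gauge transformation with $B=bN$. Then make $\phi=1$
by a change of variable, and $\om=0$ by a gauge transformation with
$B\in\cO$.\QED

\section{The even Lie algebras}

For a \fdim{} subalgebra $\fl\subset\fd_0$, let $\fm=\fl\cap\fa$ and
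$k=\dim\fl/\fm$. Given $\al,\be\in\CC$, put
$$
T_f=f\Dz+f'(\al N+\be)\,,\qquad\text{so that}\qquad
[T_f,T_{\tilde f}]=T_{f\tilde f'-f'\tilde f}\,.
$$
When $k\le1$ we take $\al=\be=0$.

\begin{thm}\label{thm.even}
Up to equivalence, the \fdim{} subalgebras of $\fd_0$ are the spaces
$\fl=\{T_f\mid f\in\cP_k\}\oplus\fm$, where one of the following holds:
\begin{enumerate}
\item $k=0$, and $\fm$ is any \fdim{} subspace of $\fa$.
\item $k=1$, and $\fm=\{gN+h\mid(g,h)\in W(p,q,r)\}$.
\item $k=2$, and $\fm=\cP_\ep\,(N+\ga)\oplus\cP_s$, with $\ep,s\in\NN$ and
$\ga\in\CC$.
\item $k=3$, and $\fm$ is as in {\rm iii)} with $\ep,s\le1$.
\end{enumerate}
\end{thm}
\Proof By Lemma~\ref{lem.Lie} we may assume that the coefficients $f$ of $\fl$
fill $\cP_k$, with $k\le3$. Then $\fm$ is invariant under $\cP_k\Dz$.
Proposition~\ref{prop.W}, with $\ka=0$, gives ii) and iii). Since $z^2\Dz$
raises the degree of a nonconstant polynomial, we also get iv). Conversely,
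these spaces $\fm$ are invariant, so the listed $\fl$ are Lie algebras. It
remains to put the $T_f$ into $\fl$.

If $k\ge1$, a gauge transformation gives $\Dz\in\fl$. If $k\ge2$, take
$z\Dz+A\in\fl$, with $A\in\fa$. Bracketing with $\Dz$ shows that $A'\in\fm$. As
$\fm$ is spanned by monomials, it also contains $(A-A(0))/z$. The gauge
transformation with $B'=(A-A(0))/z$ changes $\Dz$ by an element of $\fm$, and
turns $z\Dz+A$ into $z\Dz+A(0)$. This is $T_z$, with $\al N+\be=A(0)$.

If $k=3$, take $F=z^2\Dz+C\in\fl$, with $C\in\fa$. Then
$\frac12[\Dz,F]=z\Dz+\frac12C'$ differs from $T_z$ by an element of $\fm$, so
$C'$ is constant. Redefining $\al N+\be=\frac12C'$, we have $T_z\in\fl$ and
$T_{z^2}=[T_z,F]\in\fl$.\QED

\section{The odd subspaces}

Let $\fse$ be one of the algebras of Theorem~\ref{thm.even}, and let
$\fso\subset\fd_1$ be nonzero and \fdim{}. We write $\Phi$ and $X$ for the
spaces of the coefficients $\phi$ and $\chi$ of its elements, and
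$$
H=\fse\cap\cO\,,\qquad \Om=\{\om\in\cO\mid\om\theta\in\fso\}\,.
$$
We call $\fso$ {\em split} if it contains $\chi\Dt$ whenever it contains $Q$,
that is, if $[N,\fso]\subset\fso$.

\begin{lemma}\label{lem.m}
If $[\fm,\fso]\subset\fso$, then for some $h_1\in\cO$
\begin{equation}\label{m}
\fm=H\oplus\ep\lan N+h_1\ran\,,\qquad \ep\in\{0,1\}\,,
\end{equation}
where we take $h_1=0$ if $\ep=0$. For such an $\fm$, the inclusion
$[\fm,\fso]\subset\fso$ holds if and only if $h'\Phi\subset\Om$ for all
$h\in H+\lan h_1\ran$, and $\fso$ is split when $\ep=1$.
\end{lemma}
\Proof By \eqref{br}, $\ad(gN+h)$ multiplies $\phi$ by $g$ and $\chi$ by $-g$.
If $\Phi=0$, it multiplies $\om$ by $g$. So multiplication by $g$ preserves a
nonzero \fdim{} space of functions, and has an eigenvector. Hence $g$ is
constant, which gives \eqref{m}. Next,
$$
[h,Q]=-h'\phi\,\theta\,,\qquad \big(\ad(N+h_1)\big)^2Q=Q-2h_1'\phi\,\theta\,,
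$$
so the inclusions $h'\Phi\subset\Om$ are necessary. Once they hold, invariance
under $N+h_1$ is the same as invariance under $N$.\QED

From now on $\fm$ has the form \eqref{m}. For $k=0$, both $H$ and $h_1$ are
arbitrary. For $k=1$ we have $H\in\cU_1$ and $h_1'\in H$. For $k\ge2$ we have
$H=\cP_s$, and $h_1=\ga$ if $\ep=1$.

Besides Lemma~\ref{lem.m}, two conditions remain. The first is invariance under
the $T_f$. By \eqref{br}, the operators $T_1$, $T_z$, $T_{z^2}$ act on the
triple $(\phi,\chi,\om)$ as
\begin{gather}
\Dz\,,\qquad z\Dz+\diag(\al-1,-\al,\al)\,,\label{wt}\\
(\phi,\chi,\om)\mapsto\big(z^2\phi'+2(\al-1)z\phi,\ z^2\chi'-2\al z\chi,\
z^2\om'+2\al z\om-2\be\phi\big)\,.\label{raise}
\end{gather}
The second is $Q^2\in\fse$. By \eqref{sq}, it says that $\phi\chi\in\cP_k$ and
\begin{equation}\label{R}
R(Q):=Q^2-T_{\phi\chi}
=\big(\phi\chi'-\al(\phi\chi)'\big)N+\chi\om-\be(\phi\chi)'\in\fm\,.
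\end{equation}

To state the result for $k=3$ we need the spaces
$$
\fA=\Big\{\theta\Big(\phi\Dz+\frac{\be}{1-\al}\,\phi'\Big)\ \Big|\
\phi\in\cP_{3-2\al}\Big\}\,,\qquad
\fB=\cP_{1+2\al}\,\Dt\,,\qquad \fC=\cP_{1-2\al}\,\theta\,.
$$
For $\al=1$ we interpret $\fA$ as $\lan\theta\Dz\ran$ if $\be=0$, and as zero
otherwise.

\begin{thm}\label{thm.odd}
Up to equivalence, the \fdim{} subalgebras $\fs=\fse\oplus\fso$ of $\fd$ with
$\fso\ne0$ are exactly those in which $\fse$ is as in Theorem~\ref{thm.even},
$\fm$ has the form \eqref{m}, and $\fso$ appears in
Tables~\ref{tab.AB}--\ref{tab.3}.
\end{thm}

In the tables, the labels in parentheses are those of \cite{FGR97}.

\begin{table}[ht]
\caption{Odd subspaces for $k\le2$ with $X=0$ or $\Phi=0$.}\label{tab.AB}
\begin{center}\small
\begin{tabular}{l|l|l}
Label & $\fso$ & Rules\\ \hline\hline
A $(0_1,1_1,2_1)$ & $\{\theta(\phi\Dz+\om)\mid(\phi,\om)\in W\}$
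 & $W\in\cW_k(1)$;\\
 & & $h'\Phi\subset\Om$ for $h\in H+\lan h_1\ran$.\\ \hline
B $(0_2,1_2,2_2)$ & $\{\chi\Dt+\om\theta\mid(\chi,\om)\in W\}$
 & $W\in\cW_k(2\al)$, split if $\ep=1$;\\
 & & $X\ne0$; $\chi\om\in H$ for $(\chi,\om)\in W$.
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Odd subspaces for $k\le2$ with $X\ne0$ and $\Phi\ne0$.}\label{tab.C}
\begin{center}\small
\begin{tabular}{l|l|l}
Label & Basis of $\fso$ modulo $\Om\theta$ & Rules\\ \hline\hline
C1 $(1_4,2_6)$ & $D$ & $\ep=0$; $\al=\frac12$ if $k=2$.\\ \hline
C2 $(1_3,2_3)$ & $\theta\Dz,\ \Dt+\eta\theta$
 & $\eta\in H$; $\eta\in\lan z^{-2\al}\ran$ if $k=2$;\\
 & & $\eta=0$ and $h_1'\in\Om$ if $\ep=1$.\\ \hline
C3 $(2_7)$ & $\theta\Dz,\ \theta(z\Dz+\de)+\Dt$
 & $\al=0$; $\de-\be\in H$; $\ep=0$.\\ \hline
C4 $(2_4)$ & $\theta\Dz,\ \theta(z\Dz+\de),\ \Dt+\eta\theta$
 & $\al=0$; $\de-\be,\,\eta\in H$; $\eta=0$ if $\ep=1$.\\ \hline
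C5 $(2_5)$ & $\Dt,\ \theta\Dz+z\Dt$ & $\al=1$; $\be\in H$; $\ep=0$.\\ \hline
C6 $(2_5)$ & $\Dt,\ \theta\Dz,\ z\Dt$ & $\al=1$; $\be\in H$.
\end{tabular}
\end{center}
{\footnotesize In C1 and C2, $k=1$ or $2$, $\Om=\cK(q)$ and $H=\cK(q)$ or
$\cK(tq)$, with $q=t^m$ if $k=2$. In C3--C6, $k=2$, $\Om=\cP_m$, $H=\cP_s$, and
$\de,\eta$ are constants. In C3 and C4, $s=m$ or $(s,m)=(1,0)$. In C5 and C6,
$s=m+1$ or $s=m=0$.}
\end{table}

\begin{table}[ht]
\caption{Odd subspaces for $k=3$.}\label{tab.3}
\begin{center}\small
\begin{tabular}{l|l|l}
Label & $\fso$ & Rules\\ \hline\hline
S1 $(3_1,3_2,3_3)$ & $\fA$, $\fC$, $\fA\oplus\fC$ or $\fB$ & \\ \hline
S2 $(3_4)$ & $\lan\Dt+\eta\theta\ran$, plus optionally
 & $\al=0$; $\eta\in\{0,1\}$; $\eta=0$ if $\ep=1$;\\
 & $\fA$, $\fC$ or both & $1\in H$ if $\eta=1$ or $\theta\in\fso$.\\ \hline
S3 $(3_5)$ & $\lan D,\ \theta(z\Dz+2\be)+z\Dt\ran$
 & $\al=\frac12$; $\ep=0$.\\ \hline
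S4 $(3_5)$ & $\fA\oplus\fB$ & $\al=\frac12$; $N-2\be\in\fm$.\\ \hline
S5 $(3_6)$ & $\fA\oplus\fB$ & $\al=1$; $\be=0$.
\end{tabular}
\end{center}
\end{table}

\Proof {\em Table~\ref{tab.AB}.} Let $k\le2$, and $X=0$ or $\Phi=0$. Then $\fso$
is a space of pairs of functions, and by \eqref{wt} its invariance under the
$T_f$ is described by Proposition~\ref{prop.W}. The square $Q^2$ is $0$ or
$\chi\om$, respectively. Together with Lemma~\ref{lem.m}, this gives rows A
and~B.

\medskip
{\em Table~\ref{tab.C}.} Let $k\le2$, with $X$ and $\Phi$ nonzero. A generic $Q$
has $\phi\chi\ne0$, so $k\ge1$. Lemma~\ref{lem.m} and the identity
$\{Q,\om\theta\}=\chi\om$ give
\begin{equation}\label{HO}
H'\,\Phi\subset\Om\,,\qquad X\,\Om\subset H\,,
\end{equation}
where $H'=\Dz H$.

Suppose that $k=1$. By Lemma~\ref{lem.D} we may assume that $D\in\fso$. Then
$\Dz\in\fse$, so $\fse$ is still in normal form. For any $Q\in\fso$, squaring
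$Q$ and $Q+D$ shows that $\phi\chi$ and $(\phi+1)(\chi+1)$ are constant. Hence
$\phi$ and $\chi$ are constant. Now \eqref{HO} reads $H'\subset\Om\subset H$,
which is the relation stated under the table. If always $\phi=\chi$, we obtain
C1. Otherwise $\fso$ contains some $\Dt+\eta\theta$, whose square $\eta$ lies in
$H$, and so it contains $\theta(\Dz-\eta)$. The gauge transformation with
$B\in\cO$, $B'=-\eta$ turns this into $\theta\Dz$. It preserves $\fse$ because
$\eta\in H$, and we obtain C2.

Suppose that $k=2$. By \eqref{wt}, $\fso$ is spanned by weight vectors, and
$\Phi,X,\Om\in\cU_2$. A generic $Q$ has both $\phi$ and $\chi$ of the largest
degree, while $\deg\phi\chi\le1$. Hence
$$
(\dim\Phi,\dim X)=(1,1),\quad(2,1)\quad\text{or}\quad(1,2)\,.
$$
In these three cases \eqref{HO} amounts to the three relations between $H$ and
$\Om$ stated under the table. The space $S$ of pairs $(\phi,\chi)$ is
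$\Dz$-invariant, so it contains the pairs whose two top coefficients vanish.
After rescaling $\theta$, there are two possibilities.
\begin{enumerate}
\item $S$ is the hyperplane of $\Phi\times X$ on which the top coefficients are
equal. The two top monomials then have the same weight, so $\al=\frac12$, $0$
or $1$, respectively.
\item $S=\Phi\times X$. In the case $(2,1)$, the coefficient of $N$ in
\eqref{R} is $-\al\phi'\chi$. So either $\al=0$, or $\ep=1$ and we can make
$\al=0$ by adding a multiple of $N+\ga$ to $T_z$. In the case $(1,2)$, the
coefficient is $(1-\al)\phi\chi'$, and in the same way we may take $\al=1$.
\end{enumerate}
Now lift the obvious basis of $S$ to weight vectors of $\fso$. In a vector of
weight $w$, the coefficient $\om$ is a polynomial multiple of degree $w-\al$ of
a single monomial, that is, $\om=c\,z^{w-\al}$ with $c=0$ unless
$w-\al\in\NN$. This gives the bases C1, C3, C5 in case i), and C2, C4, C6 in
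case ii). In all six, \eqref{R} reduces to $\chi\om-\be(\phi\chi)'\in H$. Given
\eqref{HO}, this is equivalent to those of the conditions $\eta\in H$,
$\de-\be\in H$, $\be\in H$ which appear in the row.

For both values of $k$, the rules involving $\ep$ are those of
Lemma~\ref{lem.m}. Indeed, C1, C3 and C5 are not split, while C2 and C4 are
split exactly when $\eta\in\Om$, in which case $\eta$ can be dropped.
Conversely, the listed spaces are $\Dz$-invariant, since
$\eta'\in H'\subset\Om$. They are spanned by weight vectors if $k=2$, and they
satisfy \eqref{R} and the conditions of Lemma~\ref{lem.m}.

\medskip
{\em Table~\ref{tab.3}.} For $k=3$ the $T_f$ span $\fsl_2$. We use the following
standard facts, \cite[\S\S6--7]{Hu72}. A \fdim{} module is completely reducible
and is generated by its {\em lowest vectors}, which form the kernel of $T_1$.
This kernel is spanned by eigenvectors of $T_z$, and one of weight $w$
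generates an irreducible module of dimension $1-2w$.

The lowest vectors of $\fso$ lie in $\lan\theta\Dz,\Dt,\theta\ran$, and these
three operators have weights $\al-1$, $-\al$, $\al$. By \eqref{raise}, they
generate $\fA$, $\fB$, $\fC$, respectively, when these spaces are nonzero, and
infinite-dimensional modules otherwise. Two of the weights coincide only if
$\al=0$ or $\frac12$, and then the two corresponding spaces are nonzero. Thus
the possible $\fso$ are submodules of $\fA\oplus\fB\oplus\fC$.

If $\fso\subset\fA\oplus\fC$ or $\fso=\fB$, all squares vanish and we get S1.
Otherwise $\fB$ and $\fA\oplus\fC$ are both nonzero, which forces $\al=0$,
$\frac12$ or $1$. Then $\phi\chi\in\cP_3$ on all of $\fA\oplus\fB\oplus\fC$, and
$$
R(Q)=\chi(\om-\be\phi')\,,\qquad
R(Q)=\tfrac12(\phi\chi'-\phi'\chi)(N-2\be)\,,\qquad R(Q)=0\,,
$$
respectively. For $\al=0$ we have $\fB=\lan\Dt\ran$, $\fC=\lan\theta\ran$, and
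$\om-\be\phi'$ is the component of $Q$ along $\theta$. This gives S2. For
$\al=\frac12$ we have $\fC=0$ and $\fA\simeq\fB$. After rescaling $\theta$,
either $\fso$ is the diagonal $\phi=\chi$ or it is the whole sum, which gives S3
and S4. For $\al=1$ we get S5. Finally, $H$ and $h_1$ are constant, so
Lemma~\ref{lem.m} requires only that $\fso$ be split if $\ep=1$.\QED

\Remark For $k\ge1$ the rules of Table~\ref{tab.AB} are inequalities between
degrees. In row A we have $\Phi=\cK(p)$ and $\Om=\cK(q)$. If the $h'$ fill
$\cK(\tilde p)$, the rule is
$\ord_{\mu+\nu}q\ge\ord_\mu p+\ord_\nu\tilde p-1$ for all roots $\mu$ of $p$ and
$\nu$ of $\tilde p$. In row B, with $H=\cK(\tilde q)$, it is
$\ord_{\mu+\nu}\tilde q>\deg(u\tilde v+\tilde uv)$ for all polynomials with
$(u,v)e^{\mu z}$ and $(\tilde u,\tilde v)e^{\nu z}$ in $W$. These are the
conditions that \cite{FGR97} writes out in a basis.

\section{The QES superalgebras and their modules}

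Let $\fs$ be as in Theorem~\ref{thm.odd}. By a {\em module} we mean a nonzero
\fdim{} invariant subspace $\fn\subset\cO\oplus\cO\theta$, not necessarily
split. We identify $u+v\theta$ with $(u,v)$.

\begin{prop}\label{prop.mod}
If $\fse$ has a module, then $\fm\subset\lan N,1\ran$. When this inclusion
holds, the modules of $\fse$ are the following nonzero spaces, which must be
split if $\ep=1$. For $k\le2$ they are the members of $\cW_k(\al)$. For $k=3$
they are
\begin{align}
&\cP_i\oplus\cP_j\theta\,, && i\in\{0,1-2\be\}\cap\NN\,,\quad
 j\in\{0,1-2\al-2\be\}\cap\NN\,,\label{n1}\\
&\cP_i\,(1+c\theta)\,, && i=1-2\be\,,\quad\al=0\,,\quad c\ne0\,.\label{n2}
\end{align}
\end{prop}
\Proof An element $gN+h$ of $\fm$ has $g$ constant and an eigenvector in the
module, so $h$ is constant. Invariance under $N$ means that the module is
split. On pairs $(u,v)$ the operator $T_z$ acts as
$z\Dz+\diag(\be,\al+\be)$, so Proposition~\ref{prop.W} settles $k\le2$. For
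$k=3$ the lowest vectors lie in $\lan1,\theta\ran$, with weights $\be$ and
$\al+\be$. The list follows from $T_{z^2}z^n=(n+2\be)z^{n+1}$ and
$T_{z^2}z^n\theta=(n+2\al+2\be)z^{n+1}\theta$.\QED

\begin{thm}\label{thm.qes}
The superalgebra $\fs$ is QES if and only if $\fm\subset\lan N,1\ran$ and, when
$k=3$, at least one of $-2\be$ and $-2\al-2\be$ belongs to $\NN$. For $k\le2$,
the QES superalgebras and all their modules are given, up to equivalence, by
Table~\ref{tab.mod}. For $k=3$, the modules are those $\fse$-modules
\eqref{n1}, \eqref{n2} which satisfy the condition in Table~\ref{tab.mod3} for
each lowest vector of $\fso$ shown there.
\end{thm}

\begin{table}[ht]
\caption{Modules of the QES superalgebras with $k\le2$.}\label{tab.mod}
\begin{center}\small
\begin{tabular}{c|l|l|l}
 & $\fso$ & $\fn$ & Rules\\ \hline\hline
1 & A, or B with all $\om=0$ & $\fn_0+\fso[\fn_0]$
 & $\fn_0$ any $\fse$-module.\\ \hline
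2 & B: $\lan\Dt+\theta\ran$ & $U(1+\theta)\oplus V(1-\theta)$
 & $H=\CC$; $\ep=\al=0$.\\ \hline
3 & B: $\lan e^{\mu z}\Dt,\,e^{-\mu z}\theta\ran$
 & $U\oplus e^{-\mu z}U\theta$ & $H=\CC$; $\mu=0$ if $k\ne1$.\\ \hline
4 & C1--C4, $\Om=\CC$ & $U\oplus U\theta$ & \\ \hline
5 & C1, $\Om=0$ & $\ker p(D)$ & $p=t^n$ if $k=2$.\\ \hline
6 & C2--C4, $\Om=0$ & $U\oplus U\theta$ & \\ \cline{3-4}
 & & $U\oplus U\theta\oplus\lan z^n(1+c\theta)\ran$ & C2: $c^2=\eta$.\\
 & & & C3: $c^2=n+\de$.\\
 & & & C4: $c^2=\eta$, $\de=-n$.\\ \hline
7 & C5, C6 & $\cP_{n+1}\oplus\cP_n\theta$ & $n\in\NN$.\\ \cline{3-4}
 & & $\cP_n\oplus\cP_{n-1}\theta\oplus\lan z^n+cz^{n-1}\theta\ran$
 & C5 only; $c^2=n\ge1$.
\end{tabular}
\end{center}
{\footnotesize Here $U,V\in\cU_k$. In row 6, $n$ is the least exponent in $\NN$
with $z^n\notin U$.}
\end{table}

\begin{table}[ht]
\caption{Conditions on the modules for $k=3$.}\label{tab.mod3}
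\begin{center}\small
\begin{tabular}{l|c|c|c|c|c}
Lowest vector & $\theta\Dz$ & $\Dt$ & $\theta$ & $\Dt+\theta$ & $D$\\
\hline\hline
$\cP_i\oplus\cP_j\theta$ & $i\le j+1$ & $j\le i$ & $i\le j$ & $i=j$
 & $j\le i\le j+1$\\ \hline
$\cP_i\,(1+c\theta)$ & $i=1$ & never & never & $c=\pm1$ & does not arise
\end{tabular}
\end{center}
\end{table}

\Proof If $\fn_0$ is an $\fse$-module and $Q_1,\dots,Q_d$ is a basis of $\fso$,
the commutation relations show that the sum of the spaces
$Q_{i_1}\cdots Q_{i_l}\fn_0$, with $l\ge0$ and $i_1<\dots<i_l$, is an
$\fs$-module. So $\fs$ is QES exactly when $\fse$ is, and the criterion follows
from Proposition~\ref{prop.mod}.

The odd operators preserving a given $\fse$-module form an
$\ad\fse$-invariant space. For $k=3$ it is therefore enough to test the lowest
vectors of $\fso$, and Table~\ref{tab.mod3} is immediate from \eqref{act}. Now
let $k\le2$. We have $H\subset\CC$, so \eqref{HO} gives $\Om\subset\CC$ in
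C1--C4 and $\Om=0$ in C5, C6.

{\em Row 1.} Any product of two odd elements vanishes. Hence
$\fn_0+\fso[\fn_0]$ is a module, and every module $\fn$ arises from
$\fn_0=\fn$.

{\em Rows 2--4.} In type B, suppose that $\om$ is not always zero. Then some
element $Q_0=\chi_0\Dt+\chi_0^{-1}\theta$ lies in $\fso$. Write any other as
$Q=x\chi_0\Dt+y\chi_0^{-1}\theta$. Squaring $Q$ and $Q+Q_0$ shows that $xy$ and
$(x+1)(y+1)$ are constant, and hence so are $x$ and $y$. Thus $\fso$ is
$\lan Q_0\ran$ or $\lan\chi_0\Dt,\chi_0^{-1}\theta\ran$. For $k=0$ a gauge
transformation makes $\chi_0=1$. For $k\ge1$, invariance under $\Dz$ gives
$\chi_0=e^{\mu z}$ after rescaling $\theta$, with $\mu=0$ if $k=2$ or
$\fso=\lan Q_0\ran$. So $\fso$ is as in row 2 or~3.

In row 2, Table~\ref{tab.AB} forces $\ep=\al=0$. Then $\fse$ consists of scalar
operators, and $\fn$ decomposes along the eigenspaces $\cO(1\pm\theta)$ of the
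involution $\Dt+\theta$. In rows 3 and 4, with $\mu=0$ in the latter, $\fso$
contains $e^{-\mu z}\theta$ and an element with $\chi=e^{\mu z}$. Their product
is $N$, so $\fn$ is split, and the same two operators show that
$\fn=U\oplus e^{-\mu z}U\theta$. Such a space is invariant exactly when
$U\in\cU_k$.

{\em Row 5.} The eigenspaces of $D$ are the lines
$\lan e^{\la^2z}(1+\la\theta)\ran$, so Lemma~\ref{lem.ker} applies. The spaces
$\ker p(D)$ are invariant under $\Dz=D^2$. For $k=2$ the module consists of
polynomials, so $p=t^n$, and
$\ker D^n=\cP_{\lceil n/2\rceil}\oplus\cP_{\lfloor n/2\rfloor}\theta$ is
invariant under $T_z$.

{\em Row 6.} Let $V\in\cU_k$ be the space of first components of $\fn$, and
$U=V'$. Let $Q$ be the generator with $\chi=1$. Then $\fn$ contains
$\theta\Dz\fn=U\theta$ and $Q(U\theta)=U$. Also $v\in V$ for every
$u+v\theta\in\fn$, by \eqref{act}. Hence
$$
U\oplus U\theta\subset\fn\subset V\oplus V\theta\,,
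$$
and both bounds are invariant. Since $V$ is $U$ or $U\oplus\lan z^n\ran$, the
space $\fn$ has one of the two forms listed. The second is invariant exactly
when $z^n(1+c\theta)$ is an eigenvector of each generator modulo
$U\oplus U\theta$. For the odd generators this gives the stated rules. The even
ones add nothing, because these rules allow $c\ne0$ only when $\ep=\al=0$.

{\em Row 7.} Let $\cP_n$ be the space of second components of $\fn$, and
$Q=\theta\Dz+z\Dt$. Then $\fn$ contains $\Dt\fn=\cP_n$ and
$Q\cP_n=\cP_{n-1}\theta$, and $u'\in\cP_n$ for every $u+v\theta\in\fn$. Hence
$$
\cP_n\oplus\cP_{n-1}\theta\subset\fn\subset\cP_{n+1}\oplus\cP_n\theta\,,
$$
and again both bounds are invariant. For $n=0$ we get $\fn=\lan1\ran$. For
$n\ge1$ the quotient of the bounds has basis $z^n$, $z^{n-1}\theta$. On it
$\Dz$, $\Dt$ and $T_z$ act as scalars, and $Q$ has the two eigenlines
$\lan z^n\pm\sqrt n\,z^{n-1}\theta\ran$. Neither is preserved by $\theta\Dz$,
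so they occur only for C5.\QED

\Remark In row 5, $\ker(D-\la)^n$ is spanned by the derivatives of order less
than $n$ of $e^{\la^2z}(1+\la\theta)$ with respect to $\la$. For $\la\ne0$, the
operator $D$ acts on this space as a square root of $\Dz$, so its elements
$u+v\theta$ satisfy
$$
v=\sum_{j\ge0}\binom{1/2}{j}\la^{1-2j}(\Dz-\la^2)^ju\,.
$$
The constants $a_l$ found recursively in \cite[Section~6]{FGR97} are therefore
$\binom{1/2}{l-1}$. The ten numbers printed there are their absolute values.

\Remark We have noticed the following differences from the arXiv version of
\cite{FGR97}, to whose numbering we refer.
\begin{enumerate}
\item Row $2_5$ of Table~3 leaves out the case $H=\Om=0$ of C5 and C6.
\item Lemma~6.1 omits the integrality condition for $k=3$, although this
condition appears in Table~5.
\item Table~7 lacks the QES superalgebra
$\lan\Dz,1\ran\oplus\lan e^z\Dt,e^{-z}\theta\ran$, which preserves
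$\lan e^z,\theta\ran$.
\item Row $2_5$ of Table~8 lacks the nonsplit modules of C5, the smallest being
$\lan1,z+\theta\ran$.
\item In row $3_1$ of Table~9, the module $\fn^{3.3}$ exists for every $m\ge1$,
and not only for $m=1,2$.
\item Where our tables allow two signs of $c$, only one is recorded there.
\end{enumerate}

\end{document}
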